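\documentclass[aps,prb,twocolumn,amsmath]{revtex4}
\usepackage{amssymb}
\begin{document}

\title{Exact law of critical slowing down for a superspin glass with distributed anisotropy barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The equilibrium AC susceptibility of interacting superspins with random anisotropy barriers has been studied analytically. For any arrangement of the particles, the frozen fraction $G$ of the susceptibility is bounded on both sides in terms of the blocked fraction $c$ of the same particles without interactions. On the Bethe lattice with arbitrary bounded random couplings, we prove that $G$ equals $c/(\epsilon+\sqrt{c})$ within constant factors for every barrier distribution, where $\epsilon\propto T/T_{f}-1$. When $c$ varies with frequency as $\omega^{\alpha}$ with $0<\alpha<1$, the critical scaling function is exactly $\sqrt{1+(-i\omega\tau)^{\alpha}}-1$ and the dynamic exponent is $x=2/\alpha$. For log-normal barriers, $\tau$ grows faster than any power of $1/\epsilon$. The freezing temperature $T_{f}$ is independent of the barriers. These results show that a large exponent, such as $x=8.2$ reported for Fe$_{3}$O$_{4}$ nanoparticles, does not by itself identify a universality class.
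\end{abstract}

\maketitle

\section{\label{intro}Introduction}
Dense assemblies of magnetic nanoparticles have long been compared with atomic spin glasses (SG's).\cite{Djurberg,Hansen,Sasaki,Parker,DeToro,Andersson} The moment of a particle (superspin) reverses by thermal activation over an anisotropy barrier. In a superparamagnet (SPM) each superspin is blocked separately, at a temperature set by its own barrier. In a superspin glass (SSG) the superspins freeze collectively at a temperature $T_{f}$. A standard way to tell the two apart is to fit the relaxation time to
\begin{equation}
\tau\propto(T/T_{f}-1)^{-x}. \label{power}
\end{equation}
Suzuki et al.\cite{Suzuki} found $T_{f}=30.6\pm1.6$ K and $x=8.2\pm1.0$ for Fe$_{3}$O$_{4}$ nanoparticles. They took the closeness of $x$ to its value for a three-dimensional (3D) Ising SG, together with the memory effects and the field dependence, as evidence for a SSG phase.

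Equation (\ref{power}) is borrowed from systems in which all spins have the same microscopic flip time. In a nanoparticle assembly these times are spread over many decades. The theoretical situation is as follows.\\
(1) (Statics). Simulations of dipoles with random axes indicate an equilibrium transition in 3D. They do not include the barriers.\cite{Fernandez}\\
(2) (Infinite-range dynamics). For equal flip rates, mean-field theory gives $x=2$ and a $t^{-1/2}$ decay at $T_{f}$.\cite{SZ,Szamel} The critical mixing time of $N$ spins has recently been shown to be $N^{2/3+o(1)}$, again for equal rates.\cite{OpenAI}\\
(3) (Bethe lattice). The SG temperature is known exactly.\cite{Thouless,CCST} For equal rates and uniform coupling strength, the longest relaxation time of a finite tree is bounded above $T_{f}$.\cite{BKMP} At $T_{f}$ it is at least quadratic and at most polynomial in the depth.\cite{DLP}\\
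To our knowledge, no critical law has been derived for a SG with a general distribution of activation barriers.

In the present work we derive such a law. We first obtain two inequalities which hold for any couplings, including dipolar ones in 3D. We then solve the problem on the Bethe lattice, where we find the exponent, the scaling function, and its amplitude. No decoupling approximation or scaling hypothesis is used, and no experiment or simulation is reported.

The model is defined in Sec.~\ref{model}. The results are stated in Sec.~\ref{main} and proved in the remainder of Sec.~\ref{result}. Their relation to the Fe$_{3}$O$_{4}$ data and their limitations are discussed in Sec.~\ref{dis}.

\section{\label{model}Model}
Particle $i$ carries a superspin $\sigma_{i}=\pm1$ along its easy axis. The energy is $-\sum_{i<k}J_{ik}\sigma_{i}\sigma_{k}-\sum_{i}H_{i}\sigma_{i}$, and $k_{B}=1$. We write $\langle\cdots\rangle$ for the thermal average, $(f,g)=\langle fg\rangle$, and $\|f\|^{2}=(f,f)$. Each superspin is thermalized in its local field at the rate
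\begin{equation}
\gamma_{i}=\tau_{0}^{-1}\exp(-E_{i}/T).
\end{equation}
The barriers $E_{i}\ge0$ are independent, identically distributed, and independent of the couplings. An overbar denotes the average over the quenched disorder.

Let $Q_{i}f$ be $f$ minus its thermal average over $\sigma_{i}$ with all other spins fixed. Then $Q_{i}$ is an orthogonal projection, and the relaxation operator is $L=\sum_{i}\gamma_{i}Q_{i}$. For $\langle f\rangle=0$ we define
\begin{equation}
G_{f}(s)=\Big(f,\frac{s}{s+L}f\Big)=s\int_{0}^{\infty}e^{-st}\langle f(0)f(t)\rangle dt .
\end{equation}
By the fluctuation-dissipation theorem, the susceptibility $\chi=\chi'+i\chi''$ of $f$ obeys $T\chi(\omega)=\|f\|^{2}-G_{f}(-i\omega)$. The same quantity with all $\gamma_{i}=1$ is denoted by $G^{0}_{f}$. For noninteracting particles in zero field, the average of $G_{\sigma_{i}}$ is the blocked fraction $c$, where
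\begin{equation}
c(s)=\overline{s/(s+\gamma)},\qquad \lambda(s)=\frac{c(s)}{1-c(s)}.
\end{equation}
We also use $D_{i}=\|Q_{i}\sigma_{i}\|^{2}\le1$ and $\lambda_{i}=\lambda(s/D_{i})$. These satisfy $\lambda\le\lambda_{i}\le\lambda/D_{i}^{2}$.

The Bethe lattice is a tree of depth $d$ with free boundary and $H_{i}=0$. The central site $o$ has $b+1$ children and every other inner site has $b\ge2$ children. A site $v$ has level $|v|$ and parent $p(v)$, and $\mathcal{T}_{v}$ consists of $v$ and its descendants. The couplings are independent, identically distributed, and bounded. We put $\theta_{uv}=\tanh(J_{uv}/T)$, $\theta_{v}=\theta_{v\,p(v)}$, and
\begin{equation}
\kappa=b\,\overline{\theta^{2}},\qquad \epsilon=1-\kappa .
\end{equation}
We assume that $\kappa=1$ at some $T_{f}>0$. This is the static SG temperature,\cite{Thouless,CCST} and $\epsilon\propto T/T_{f}-1$ near it. Let $\theta_{m}<1$ be the largest $|\theta|$ at $T_{f}$. The letter $K$ denotes positive constants which depend only on $b$ and $\theta_{m}$.

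Our central quantity is $G(s)=\overline{G_{\sigma_{o}}(s)}$, with $d\to\infty$ taken first. (All statements hold for every limit point.) Suppose that the projections of the moments on the AC field have independent random signs, as in the Edwards-Anderson description. Then the cross terms in the magnetization average out, and
\begin{equation}
\chi(\omega)/\chi_{eq}=1-G(-i\omega),
\end{equation}
where $\chi_{eq}$ is the equilibrium susceptibility.

\section{\label{result}Result}
\subsection{\label{main}Law of critical slowing down}
(i) \emph{Any assembly.} Let the couplings and fields be arbitrary and fixed. Let $C$ be the covariance matrix of the spins and $\Lambda={\rm diag}(\lambda_{i})$. Then
\begin{align}
\overline{G_{f}(s)}&\le G^{0}_{f}(\lambda(s)), \label{upper}\\
\overline{G_{f}(s)}&\ge m\cdot[C-(C^{-1}+\Lambda)^{-1}]\,m . \label{lower}
\end{align}
The first inequality holds for every $f$, and the second for $f=\sum_{i}m_{i}(\sigma_{i}-\langle\sigma_{i}\rangle)$. Both are equalities for noninteracting spins in zero field.

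(ii) \emph{Bethe lattice, any barriers.} For $0\le\epsilon\le1/2$ and all $s>0$,
\begin{equation}
K^{-1}\Delta\le G(s)\le K\Delta,\qquad \Delta=\frac{c(s)}{\epsilon+\sqrt{c(s)}} . \label{order}
\end{equation}
For $T<T_{f}$ we have $G(s)\ge|\epsilon|/K$ for all $s>0$. Thus a finite part of the susceptibility remains frozen as $s\to0$ below $T_{f}$, and none remains at or just above $T_{f}$.

(iii) \emph{Bethe lattice, broad barriers.} Let $s\to0$ and $\epsilon\to0$ with $\epsilon\ge0$, at any relative speed. Assume that $c(ys)/c(s)\to y^{\alpha}$ for every $y>0$, with $0\le\alpha<1$. Then
\begin{equation}
G(s)\simeq\frac{b+1}{2(b-1)}\Big[\sqrt{\epsilon^{2}+4(1-b^{-1})A\,c(s)}-\epsilon\Big]. \label{exact}
\end{equation}
Here $\simeq$ means that the ratio of the two sides tends to 1. The constant is $A=b\,\overline{\theta_{v}^{2}D_{v}^{-\alpha}}$, evaluated at $T_{f}$ for an inner site $v\ne o$. For $\alpha=0$ we have $A=1$ for every distribution of couplings.

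\subsection{\label{general}Inequalities for arbitrary couplings}
We call a function $j$ a \emph{current at} $i$ if $Q_{i}j=j$. It remains so when multiplied by a function which does not depend on $\sigma_{i}$. The standard Dirichlet and Thomson principles\cite{KLO} read
\begin{align}
G_{f}(s)&=\max_{\phi}\Big[2(f,\phi)-\|\phi\|^{2}-\sum_{i}\frac{\gamma_{i}}{s}\|Q_{i}\phi\|^{2}\Big] \label{max}\\
&=\min\Big[\|r\|^{2}+\sum_{i}\frac{s}{\gamma_{i}}\|j_{i}\|^{2}\Big]. \label{min}
\end{align}
The minimum is over decompositions $f=r+\sum_{i}j_{i}$ into a remainder and currents. We call the bracket in Eq.~(\ref{min}) the \emph{cost}. Completing the squares shows that the first bracket never exceeds the second. They are equal for $\phi=r=s(s+L)^{-1}f$ and $j_{i}=\gamma_{i}Q_{i}\phi/s$. Note that $\sqrt{G_{f}}$ obeys the triangle inequality in $f$, and so does the square root of its average.

Define the weights
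\[
W_{i}(s)=\frac{\gamma_{i}}{(s+\gamma_{i})[1-c(s)]}.
\]
They are independent, and
\begin{equation}
\overline{W}=1,\qquad {\rm Var}\,W+\overline{sW^{2}/\gamma}=\lambda(s). \label{weight}
\end{equation}
Take the optimal decomposition for $G_{f}^{0}(\lambda)$ and rewrite it as
\[
f=\Big[r+\sum_{i}(1-W_{i})j_{i}\Big]+\sum_{i}W_{i}j_{i}.
\]
By Eq.~(\ref{weight}), its average cost at the true rates is $\|r\|^{2}+\lambda\sum_{i}\|j_{i}\|^{2}$. This proves Eq.~(\ref{upper}).

For Eq.~(\ref{lower}), put $V_{i}=s/[(s+\gamma_{i}D_{i})\,c(s/D_{i})]$. Then $\overline{V_{i}}=1$ and ${\rm Var}\,V_{i}+\overline{\gamma_{i}D_{i}V_{i}^{2}/s}=1/\lambda_{i}$. We insert $\phi=\sum_{i}V_{i}y_{i}(\sigma_{i}-\langle\sigma_{i}\rangle)$ in Eq.~(\ref{max}). Since $C_{ii}\le1$,
\begin{equation}
\overline{G_{f}}\ge2m\cdot Cy-y\cdot Cy-\sum_{i}y_{i}^{2}/\lambda_{i}. \label{trial}
\end{equation}
Maximizing over $y$ gives Eq.~(\ref{lower}). Linear trial functions are a classical tool for equal rates.\cite{Halperin,DLP} The additional ingredient here is the choice of the random weights.

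\subsection{\label{static}Lower bound on the Bethe lattice}
The Gibbs weight is proportional to the product of $1+\theta_{uv}\sigma_{u}\sigma_{v}$ over the bonds. For neighbors $u\sim v$ we define
\[
\xi_{u|v}=\frac{\sigma_{u}}{1+\theta_{uv}\sigma_{u}\sigma_{v}}=\frac{\sigma_{u}-\theta_{uv}\sigma_{v}}{1-\theta_{uv}^{2}},
\]
and we put $\xi_{v}=\xi_{v|p(v)}$ and $\xi_{o}=\sigma_{o}$. The function $\xi_{v}$ has zero mean when the spins outside $\mathcal{T}_{v}$ are fixed. Hence the $\xi_{v}$ are mutually orthogonal. The functions
\begin{equation}
\psi_{v}=\sigma_{v}-\sum_{u\sim v}\theta_{uv}\xi_{u|v}=\xi_{v}-\sum_{p(u)=v}\theta_{u}\xi_{u}
\end{equation}
satisfy $(\psi_{v},\sigma_{w})=\delta_{vw}$, so that $\psi=C^{-1}\sigma$. For real coefficients $a_{v}$, let $\Psi=\sum_{v}a_{v}\psi_{v}$ and $\rho=\sigma_{o}-\Psi$. Then
\begin{equation}
\|\rho\|^{2}=(1-a_{o})^{2}+\sum_{u\ne o}\frac{(a_{u}-\theta_{u}a_{p(u)})^{2}}{1-\theta_{u}^{2}} . \label{rho}
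\end{equation}
For $f=\sigma_{o}$, the right side of Eq.~(\ref{lower}) is
\begin{equation}
g=\min_{a}\Big[\|\rho\|^{2}+\sum_{w}\lambda_{w}a_{w}^{2}\Big]. \label{g}
\end{equation}
Minimizing from the leaves inward gives $g=S_{o}/(1+S_{o})$, where
\begin{equation}
S_{v}=\lambda_{v}+\sum_{p(u)=v}X_{u},\qquad X_{u}=\frac{\theta_{u}^{2}S_{u}}{1+(1-\theta_{u}^{2})S_{u}} . \label{rec}
\end{equation}
The minimizer is $a_{o}=1/(1+S_{o})$, $a_{u}=\theta_{u}a_{p(u)}/[1+(1-\theta_{u}^{2})S_{u}]$. Thus $|a_{v}|\le|\Theta_{v}|$, where $\Theta_{v}$ is the product of the $\theta$'s on the path from $o$ to $v$.

If $c>1/2$, Eq.~(\ref{order}) follows from $c\le G\le1$. We may therefore assume $c\le1/2$ and $0\le\epsilon\le1/2$. Then $c\le\lambda_{v}\le Kc$, $c\le2\Delta$, $\Delta^{2}\le c$, and $\epsilon\Delta\le c$.

\emph{Truncation.} Imposing $a_{v}=0$ for $|v|\ge n$ amounts to setting $S=\infty$ on level $n$. The function $X(S)$ is concave and vanishes at $S=0$, so it is subadditive. Hence $g$ increases by at most $S_{o}^{0}$, the solution of Eq.~(\ref{rec}) with this boundary condition and all $\lambda_{v}=0$.

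By Jensen's inequality, each step inward from a mean value $y$ of $S^{0}$ gives a mean of at most $\kappa y/[1+(1-\theta_{m}^{2})y]$, with an extra factor $1+b^{-1}$ at $o$. Iterating for $1/y$ gives
\[
\overline{S_{o}^{0}}\le K\Big/\sum_{k=1}^{n}\kappa^{-k}\le\frac{K}{n(1+n\epsilon/2)} .
\]
We choose $n=\lceil R/\sqrt{c}\,\rceil$ with $R\ge1$. The truncated minimizer then satisfies
\begin{align}
&|a_{v}|\le|\Theta_{v}|,\qquad a_{v}=0\ \ {\rm for}\ |v|\ge n, \label{env}\\
&\overline{\|\rho\|^{2}+\textstyle\sum_{w}\lambda_{w}a_{w}^{2}}\le\overline{g}+K\Delta/R . \label{trunc}
\end{align}
We also need
\begin{equation}
\mathcal{N}\equiv\sum_{|v|<n}\overline{\Theta_{v}^{2}}\le K\min(n,1/\epsilon), \label{N}
\end{equation}
which gives $c\mathcal{N}\le KR\Delta$ for this $n$.

\emph{Moments.} The bound on $S^{0}$ also shows that Eq.~(\ref{rec}) has a limit as $d\to\infty$. In this limit let $\mu_{k}$ be the $k$th moment of $S_{u}-\lambda_{u}$ for $u\ne o$. This variable is bounded, is independent of $\theta_{u}$, and is a sum of $b$ independent copies of $X$.

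Jensen's inequality gives $\epsilon\mu_{1}+(1-\theta_{m}^{2})\mu_{1}^{2}\le Kc$, so $\mu_{1}\le K\Delta$. Next we use $X\le\theta^{2}S$ and $b\,\overline{\theta^{2k}}\le\theta_{m}^{2}<1$ for $k\ge2$. These give
\[
\mu_{2}\le\theta_{m}^{2}\mu_{2}+K\Delta^{2},\qquad \mu_{3}\le\theta_{m}^{2}\mu_{3}+K\Delta^{3}.
\]
Hence $\mu_{k}\le K\Delta^{k}$ for $k\le3$. We now expand $X$ and $X^{2}$ to second order in $S$. With $\kappa_{4}=b\,\overline{\theta^{4}}$ and $c_{*}=b\,\overline{\theta_{u}^{2}\lambda_{u}}$,
\begin{align*}
\epsilon\mu_{1}+(\kappa-\kappa_{4})\mu_{2}&=c_{*}+O(c\Delta),\\
(1-\kappa_{4})\mu_{2}&=(1-b^{-1})\mu_{1}^{2}+O(c\Delta).
\end{align*}
Eliminating $\mu_{2}$ and using $\epsilon\mu_{1}^{2}=O(c\Delta)$, we obtain
\begin{align}
\epsilon\mu_{1}+(1-b^{-1})\mu_{1}^{2}&=c_{*}+O(c\Delta), \label{quad}\\
\overline{g}&=(1+b^{-1})\mu_{1}+O(c). \label{gbar}
\end{align}
Since $c_{*}\ge c/2$ and $\overline{g}\ge\mu_{1}-K\Delta^{2}$, we find $\overline{g}\ge\Delta/K$ for small $c$. For other $c$ this follows from $g\ge c$. The lower bound in Eq.~(\ref{order}) is proved.

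In the limit (iii), $\lambda_{u}\simeq D_{u}^{-\alpha}c$. The convergence is uniform, because $c$ is monotone and $1/K\le D_{u}\le1$. Thus $c_{*}\simeq Ac$, and Eqs.~(\ref{quad}) and (\ref{gbar}) show that $\overline{g}$ is asymptotic to the right side of Eq.~(\ref{exact}).

For $T<T_{f}$ we use Eq.~(\ref{trial}) with $y_{w}=\eta\Theta_{w}$ on level $n$ and $y_{w}=0$ elsewhere. Sorting pairs of sites by their last common ancestor gives
\[
G\ge2\eta\kappa^{n}-K\eta^{2}\big[\kappa^{2n}/(\kappa-1)+\kappa^{n}/\lambda\big].
\]
Optimizing $\eta>0$ and letting $n\to\infty$ yields $G\ge|\epsilon|/K$.

\subsection{\label{equal}Upper bound on the Bethe lattice}
By Eq.~(\ref{upper}), it suffices to estimate $G^{0}$. In this subsection all rates are 1, $\lambda>0$ is arbitrary, and $o$ may have either $b$ or $b+1$ children. All estimates are uniform in $d$.

For $u\ne o$, let $P_{u}(t)$ be the autocorrelation of $\xi_{u}$ when only the spins in $\mathcal{T}_{u}$ evolve. By symmetry it does not depend on the value of $\sigma_{p(u)}$. Let $P(t)$ be the supremum of $\overline{P_{u}(t)}$ over the depth of $\mathcal{T}_{u}$. It is bounded and decreasing. We shall prove that, for any coefficients obeying Eq.~(\ref{env}),
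\begin{equation}
\overline{G^{0}_{\Psi}(\lambda)}\le K\lambda'\mathcal{N},\qquad \frac{\lambda'}{\lambda}=1+\int_{0}^{\infty}e^{-\lambda t}P(t)^{3}dt . \label{key}
\end{equation}

\emph{Reduction to triples.} A function is a current at $v$ if and only if its product with $\prod_{u\sim v}(1+\theta_{uv}\sigma_{u}\sigma_{v})$ is odd in $\sigma_{v}$. Put
\[
\zeta_{u}=-\theta_{uv}\sigma_{v}\xi_{u|v}=(1+\theta_{uv}\sigma_{u}\sigma_{v})^{-1}-1 .
\]
The following function is a current at $v$:
\[
F_{v}=\sigma_{v}\,\frac{1-\sum_{u<u'}\theta_{uv}\theta_{u'v}\sigma_{u}\sigma_{u'}}{\prod_{u}(1+\theta_{uv}\sigma_{u}\sigma_{v})},
\]
where $u,u'$ run over the neighbors of $v$. Expanding in the $\zeta_{u}$ gives
\begin{equation}
\psi_{v}=F_{v}+\sigma_{v}\sum_{|U|\ge3}\Big[\binom{|U|}{2}-1\Big]\prod_{u\in U}\zeta_{u}, \label{cubic}
\end{equation}
where $U$ runs over sets of neighbors. The quadratic terms have cancelled. The currents $a_{v}F_{v}$ cost at most $K\lambda\sum_{v}a_{v}^{2}$.

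We call a function
\[
Y=\varphi\,\xi_{u_{1}}\xi_{u_{2}}\xi_{u_{3}}
\]
a \emph{triple with apex} $z$ if it has two properties. First, the subtrees $\mathcal{T}_{u_{i}}$ are disjoint, lie below $z$, and meet at least two branches of $z$. Second, $|\varphi|\le K$, and $\varphi$ depends only on spins at $z$ and its neighbors, outside these subtrees. Each term of Eq.~(\ref{cubic}) in which $U$ contains three children of $v$ is a triple with apex $v$.

The remaining terms are bounded multiples of $\xi_{p(v)|v}\xi_{u}\xi_{u'}$, where $u,u'$ are children of $v$. Let $v_{0}=v,v_{1},\ldots$ be the path from $v$ to $o$. Telescoping gives
\begin{align}
\xi_{v_{1}|v_{0}}&=\sum_{k=1}^{|v|}\theta_{v_{1}}\cdots\theta_{v_{k-1}}\,\phi_{k}, \label{path}\\
\phi_{k}&=\xi_{v_{k}|v_{k-1}}-\theta_{v_{k}}\xi_{v_{k+1}|v_{k}} ,\nonumber
\end{align}
with the last term absent when $v_{k}=o$. The product of $\phi_{k}$ with the weights of the path bonds at $v_{k}$ is
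\[
\sigma_{v_{k}}\big(1-\theta_{v_{k-1}}\theta_{v_{k}}\sigma_{v_{k-1}}\sigma_{v_{k+1}}\big),
\]
where $\theta_{o}=0$. This is odd in $\sigma_{v_{k}}$. Hence $\phi_{k}\prod_{w}(1+\zeta_{w})$ is a current at $v_{k}$, where $w$ runs over the children of $v_{k}$ other than $v_{k-1}$, and $\zeta_{w}$ refers to the bond $wv_{k}$. Moreover,
\[
\prod_{w}(1+\zeta_{w})-1=\sum_{w}\zeta_{w}\prod_{w'<w}(1+\zeta_{w'}).
\]
Thus $\phi_{k}\xi_{u}\xi_{u'}$ is a current at $v_{k}$ plus at most $b$ triples with apex $v_{k}$. These triples are built on $w,u,u'$.

\emph{Cost of a triple.} Let $L_{Y}$ be the sum of the $Q_{w}$ over the three subtrees, and let $\Phi=(\lambda+L_{Y})^{-1}Y$. Then $Y=\lambda\Phi+\sum_{w}Q_{w}\Phi$. The subtrees evolve independently when the other spins are fixed. The cost is therefore
\begin{equation}
\lambda(Y,\Phi)\le K\lambda\int_{0}^{\infty}e^{-\lambda t}P_{u_{1}}P_{u_{2}}P_{u_{3}}\,dt . \label{triple}
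\end{equation}
We call $\lambda\Phi$ and the $Q_{w}\Phi$ the components of $Y$. Each component has zero mean when the spins outside any one of the three subtrees are fixed. Each depends only on $\mathcal{T}_{z}$ and $p(z)$.

\emph{Orthogonality.} We sort the triples into families. A family is specified by $k$ ($k=0$ for apex $v$), by the labels of the children of $v$ which occur, and for $k\ge1$ by the labels of $v_{k-1}$ and $w$ among the children of $v_{k}$. There are at most $K$ families for each $k$, and each $v$ contributes at most one triple to a family.

Take two members of a family, coming from $v\ne v'$. Suppose that their apexes $z,z'$ differ, with $|z|\le|z'|$. Then $\mathcal{T}_{z'}\cup\{p(z')\}$ meets at most one branch of $z$, so it misses one of the three subtrees of the first triple. Suppose instead that $z=z'$. Then $v$ and $v'$ are on the same level and in the same branch of $z$. The components of the second triple do not depend on $\mathcal{T}_{u}$, where $u$ is a child of $v$.

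In both cases the components of the two triples are orthogonal. The argument for $z=z'$ also applies to the currents at $v_{k}$ produced by Eq.~(\ref{path}). Hence the costs add within a family.

We now replace $a_{v}^{2}$ by $\Theta_{v}^{2}$ and average. The four factors $\Theta_{v}$ and $P_{u_{i}}$ depend on disjoint sets of couplings. A family with index $k$ therefore costs at most $K\theta_{m}^{2k}\lambda'\mathcal{N}$. Summing the square roots over the families proves Eq.~(\ref{key}).

\emph{Closing the estimate.} Choose $a_{v}=(1-|v|/n)\Theta_{v}$ for $|v|<n$, and $a_{v}=0$ otherwise. Equation (\ref{rho}) gives $\overline{\|\rho\|^{2}}\le K\min(n,1/\epsilon)/n^{2}$. For $\lambda'\le1$ we take $n=\lceil\lambda'^{-1/2}\rceil$ and use Eqs.~(\ref{N}) and (\ref{key}). The result is
\begin{equation}
\overline{G^{0}_{\sigma_{o}}(\lambda)}\le\frac{K\lambda'}{\epsilon+\sqrt{\lambda'}}\le K\sqrt{\lambda'} . \label{close}
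\end{equation}
For $\lambda'>1$ this is trivial.

To relate $P$ to $G^{0}$, regard $\mathcal{T}_{u}$ as a free tree with root $u$. Take the optimal decomposition of $\sigma_{u}$ and divide it by $1+\theta_{u}\sigma_{u}\sigma_{p(u)}$. This gives a decomposition of $\xi_{u}$ with $\sigma_{p(u)}$ fixed, and the cost grows by at most $(1-\theta_{m})^{-1}$. Since $e^{-y}\le1/(1+y)$, it follows that
\begin{equation}
P(t)\le K\sup_{d}\overline{G^{0}_{\sigma_{o}}(1/t)}, \label{P}
\end{equation}
where $o$ has $b$ children.

We also need $P(t)\to0$ uniformly in $\epsilon\ge0$. This follows from the known absence of reconstruction on trees,\cite{EKPS,PP} and we include the short argument. Let $q_{v}$ be the mean square magnetization of $v$ induced by the spins $\ell$ levels below it. A bond multiplies a magnetization by $\theta$. Two branches combine into $(m_{1}+m_{2})/(1+m_{1}m_{2})$, and their joint law has density $1+m_{1}m_{2}$ relative to the product law. Averaging the square over the signs gives
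\[
\frac{m_{1}^{2}+m_{2}^{2}-2m_{1}^{2}m_{2}^{2}}{1-m_{1}^{2}m_{2}^{2}}\le m_{1}^{2}+m_{2}^{2}-m_{1}^{2}m_{2}^{2}.
\]
Hence
\begin{equation}
q_{v}\le1-\prod_{p(u)=v}(1-\theta_{u}^{2}q_{u})\le\sum_{p(u)=v}\theta_{u}^{2}q_{u}, \label{q}
\end{equation}
where $q_{u}$ refers to the same distant spins. For $\kappa\le1$ the averages obey $\bar q_{\ell+1}\le\bar q_{\ell}-\bar q_{\ell}^{2}/4$, so $\bar q_{\ell}\le4/(\ell+4)$.

A finite block with fixed surroundings has a relaxation time bounded in terms of its size and $\theta_{m}$. The difference between $\sigma_{o}$ and its mean given level $\ell$ is thus a sum of currents of cost at most $\lambda K_{\ell}$. Therefore $\overline{G^{0}_{\sigma_{o}}}\le\bar q_{\ell}+\lambda K_{\ell}$, and $P(t)\to0$ uniformly.

Now put $I(t)=1+\int_{0}^{t}P^{3}dt'$. As $P$ decreases, $\lambda'\le2I(t)/t$ at $\lambda=1/t$. Equations (\ref{close}) and (\ref{P}) give $P^{2}\le KI/t$. Beyond a time which depends only on $b$ and $\theta_{m}$, we then have
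\[
dI/dt=P^{3}\le KP\,I/t\le I/(6t).
\]
Thus $I\le Kt^{1/6}$ and $P^{3}\le Kt^{-5/4}$ at long times. The integral of $P^{3}$ converges, so
\begin{equation}
\lambda'\le K\lambda,\qquad P(t)\le Kt^{-1/2}. \label{done}
\end{equation}
Equations (\ref{upper}), (\ref{close}), and (\ref{done}) prove the upper bound in Eq.~(\ref{order}).

\subsection{\label{amp}Exact amplitude}
It remains to show that $G\le\overline{g}+o(\Delta)$ in the limit (iii). We use the truncated minimizer of Eqs.~(\ref{env}) and (\ref{trunc}). It depends on the couplings but not on the individual barriers. The idea is to lead the currents around each slow particle, leaving only a remainder proportional to its own spin.

\emph{Local currents.} We first show that for every $\delta>0$ there is a decomposition
\begin{equation}
\Psi=\sum_{w}j_{w}+\Psi',\qquad j_{w}=\sum_{v}a_{v}j_{w}^{v}, \label{local}
\end{equation}
with the following properties. Each $j_{w}^{v}$ is a current at $w$, bounded by a constant $K_{\delta}$. It depends only on spins within a distance $n_{\delta}$ of $v$, and it vanishes unless $w$ is among them. In addition, $(\Psi',\sigma_{w})=0$ for all $w$, and $\overline{G^{0}_{\Psi'}(\lambda)}\le\delta\lambda\mathcal{N}$ for all $\lambda$.

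We place in $\Psi'$ all terms of Eq.~(\ref{path}) with $k>k_{0}$. They cost at most $K\theta_{m}^{2k_{0}}\lambda\mathcal{N}$. The other explicit currents are already local, so only the triples with $k\le k_{0}$ need treatment.

Take the optimal unit-rate decomposition of $\xi_{u}$ within $\mathcal{T}_{u}$ at a small frequency $\nu$, and let $\Gamma_{u}$ be its cost. By the argument leading to Eq.~(\ref{P}), $\overline{\Gamma_{u}}\le K\sqrt{\nu}$. Among the first $\lceil1/\nu\rceil$ levels below $u$ there is one on which $\sum\|j_{w}\|^{2}\le\Gamma_{u}$. We average the decomposition over the spins below this level. The deeper currents vanish and the shallower ones remain currents.

On the chosen level, the averaged $j_{w}$ becomes a current again after multiplication by $\prod(1+\zeta_{w'})$ over the children $w'$ of $w$. The changes so introduced are mutually orthogonal, and each has squared norm at most $K\|j_{w}\|^{2}$. Thus $\xi_{u}$ is the sum of a local function $\xi'_{u}$ and local currents, with
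\[
\|\xi'_{u}\|^{2}\le K\Gamma_{u},\qquad \sum_{w}\|j_{w}\|^{2}\le K\Gamma_{u}/\nu .
\]
The function $\xi_{u}'$ still has zero mean when the spins outside $\mathcal{T}_{u}$ are fixed.

The average autocorrelation of $\xi'_{u}$ is at most $K\sqrt{\nu}$. By the triangle inequality it is also at most $K[t^{-1/2}+1/(t\sqrt{\nu})]$. Hence the time integral of its cube is at most $K\sqrt{\nu}$.

Replacing the three factors $\xi$ of a triple by $\xi'$, one at a time, produces only local currents. We place the modified triples in $\Psi'$. The orthogonality argument of Sec.~\ref{equal} applies to them unchanged, and they cost at most $K\sqrt{\nu}\,\lambda\mathcal{N}$. Every term of $\Psi'$ has zero mean on two disjoint subtrees, so it is orthogonal to each single spin. Choosing $k_{0}$ large and $\nu$ small proves Eq.~(\ref{local}).

\emph{A frozen particle.} Let $G_{f}^{(w)}(\lambda)$ be the unit-rate quantity when no current is allowed at $w$. Let $\eta_{w}$ be a function of $\gamma_{w}$ with zero mean and variance at most $V$, and let $f_{w}$ be independent of the rates. We claim that, at fixed couplings,
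\begin{equation}
\overline{G_{\sum_{w}\eta_{w}f_{w}}(s)}\le2V\sum_{w}G^{(w)}_{f_{w}}(\lambda(s)). \label{frozen}
\end{equation}
Take the optimal decompositions $f_{w}=r_{w}+\sum_{i\ne w}j_{wi}$. At site $i$ use the current $W_{i}\sum_{w\ne i}\eta_{w}j_{wi}$. The remainder is
\[
\sum_{w}\eta_{w}r_{w}+\sum_{w\ne i}\eta_{w}(1-W_{i})j_{wi}.
\]
In the double sum, the term $(w,i)$ is correlated only with itself and with $(i,w)$. It is uncorrelated with the single sum. Equation (\ref{weight}) then gives Eq.~(\ref{frozen}).

Next, let $f$ be bounded by $K_{\delta}$, depend only on the ball of radius $n_{\delta}+1$ around $v$, and be orthogonal to $1$ and $\sigma_{w}$, with $w$ in this ball. We claim that, uniformly in $v$, $\epsilon$, and $f$,
\begin{equation}
\overline{\Theta_{v}^{2}\,G^{(w)}_{f}(\lambda)}=o(1)\,\overline{\Theta_{v}^{2}}\qquad(\lambda\to0). \label{ergodic}
\end{equation}
Let $\tilde f$ be the mean of $f$ given $\sigma_{w}$ and the spins at distance $\ell$ or more from $v$. The finite-block bound gives $G_{f}^{(w)}\le\|\tilde f\|^{2}+\lambda K_{\delta,\ell}$. The distant spins multiply the weight of the small ball by $\prod_{u}(1+m_{u}\sigma_{u})$. Here $u$ runs over its boundary, and $m_{u}$ is the magnetization induced through the branch beyond $u$. Since $\tilde f=0$ when all $m_{u}=0$, we have $\|\tilde f\|^{2}\le K_{\delta}\sum_{u}\langle m_{u}^{2}\rangle$.

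The branches which lead away from $o$ are independent of $\Theta_{v}$, and their average $\langle m_{u}^{2}\rangle$ is $O(1/\ell)$ for $\ell\gg n_{\delta}$. For the branch which contains $o$, we iterate Eq.~(\ref{q}) along the path to $o$. This gives a sum over side branches, which are independent of $\Theta_{v}$ and have weights at most $\theta_{m}^{2k}$, plus an end term exponentially small in $\ell$. Its average also vanishes as $\ell\to\infty$. Equation (\ref{ergodic}) follows.

\emph{The final decomposition.} Put $e_{w}=Q_{w}\sigma_{w}/D_{w}$. This is a current at $w$ with $(e_{w},\sigma_{w})=1$ and $\|e_{w}\|^{2}=1/D_{w}$. Equation (\ref{local}) implies $(j_{w},\sigma_{w})=(\Psi,\sigma_{w})=a_{w}$. Therefore both $k_{w}=j_{w}-a_{w}e_{w}$ and $e_{w}-\sigma_{w}$ are orthogonal to $1$ and $\sigma_{w}$.

Fix a large number $y$, and let $W'_{w}=W_{w}(s/D_{w})$ and $W''_{w}=W_{w}(ys)$. We have the identity
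\begin{align}
\sigma_{o}={}&\Big[\rho+\sum_{w}(1-W'_{w})a_{w}\sigma_{w}\Big]+\sum_{w}W'_{w}a_{w}e_{w}\nonumber\\
&+\Psi'+\sum_{w}W''_{w}k_{w}\nonumber\\
&+\sum_{w}\big[(1-W'_{w})a_{w}(e_{w}-\sigma_{w})+(1-W''_{w})k_{w}\big]. \label{final}
\end{align}
In the first line we take the bracket as the remainder. By Eq.~(\ref{weight}), the cost averaged over the barriers is exactly $\|\rho\|^{2}+\sum_{w}\lambda_{w}a_{w}^{2}$.

By Eq.~(\ref{upper}), $\Psi'$ costs at most $\delta\lambda\mathcal{N}$. By Eq.~(\ref{weight}), the currents $W''_{w}k_{w}$ cost at most $K_{\delta}\mathcal{N}\lambda(ys)/y$, and $\lambda(ys)/y\simeq y^{\alpha-1}c$. In the third line the variances of the weights are at most $Kyc$. We write $k_{w}=\sum_{v}a_{v}[j_{w}^{v}-(j_{w}^{v},\sigma_{w})e_{w}]$ and apply Eqs.~(\ref{frozen}) and (\ref{ergodic}). This line then costs $o(c\mathcal{N})$ at fixed $\delta$ and $y$.

Using Eq.~(\ref{trunc}) and $c\mathcal{N}\le KR\Delta$, we arrive at
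\begin{align*}
\sqrt{G}\le{}&\sqrt{\overline{g}+K\Delta/R}\\
&+K\sqrt{R\Delta\,[\delta+K_{\delta}y^{\alpha-1}+o(1)]}.
\end{align*}
We take the limit (iii) first, then $y\to\infty$, then $\delta\to0$, and finally $R\to\infty$. The condition $\alpha<1$ is used in the second step. Since $\Delta/K\le\overline{g}\le G$, we obtain $G\simeq\overline{g}$. This completes the proof of Eq.~(\ref{exact}).

\subsection{\label{ac}AC susceptibility and relaxation time}
The function $G(s)$ is an average of $s/(s+r)$ over a positive distribution of rates $r$. Since $1\le(\omega+r)^{2}/(\omega^{2}+r^{2})\le2$,
\begin{equation}
G(\omega)\le\frac{\chi_{eq}-\chi'(\omega)+\chi''(\omega)}{\chi_{eq}}\le2G(\omega).
\end{equation}
Thus Eq.~(\ref{order}) applies directly to a measured combination of the dispersion and the absorption.

The ratios $G(y\omega)/G(\omega)$ are analytic and locally uniformly bounded for $y$ off the negative real axis. Along any sequence on which $\epsilon^{2}/c(\omega)$ has a limit in $[0,\infty]$, Eq.~(\ref{exact}) gives their limit for $y>0$. By Vitali's theorem this limit extends to $y=-i$. Hence Eq.~(\ref{exact}) holds for $1-\chi(\omega)/\chi_{eq}$, with $c(s)$ replaced by $e^{-i\pi\alpha/2}c(\omega)$.

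We define the relaxation time $\tau$ by the crossover between the two regimes $G\propto c/\epsilon$ and $G\propto\sqrt{c}$:
\begin{equation}
4(1-b^{-1})A\,c(1/\tau)=\epsilon^{2}. \label{tau}
\end{equation}
Outside case (iii) we simply set $A=1$. By Eq.~(\ref{order}), $1/\tau$ is the frequency at which $G$ is of order $\epsilon$. This is the definition used in dynamic scaling, with order parameter exponent 1. There are three cases of interest.

(1) (Narrow barriers). If $\overline{1/\gamma}$ is finite near $T_{f}$, then $c\propto s$ and $x=2$.

(2) (Exponential tail). Let the probability of a barrier above $E$ be asymptotically proportional to $e^{-E/E_{0}}$, with $E_{0}>T_{f}$. Then $c\propto(s\tau_{0})^{T/E_{0}}$ and $\alpha=T_{f}/E_{0}$. Equation (\ref{power}) holds with
\begin{equation}
x=2/\alpha=2E_{0}/T_{f}. \label{x}
\end{equation}
At fixed $\omega\tau$, the susceptibility has the scaling form
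\begin{equation}
1-\frac{\chi(\omega)}{\chi_{eq}}\simeq\frac{b+1}{2(b-1)}\,\epsilon\,\Big[\sqrt{1+(-i\omega\tau)^{\alpha}}-1\Big]. \label{scaling}
\end{equation}

(3) (Log-normal barriers). Let $\ln E$ be normal with mean $\ln E_{m}$ and standard deviation $\varsigma$. Then $\alpha=0$, and $c(s)$ is asymptotic to the probability that $E>T\ln(1/s\tau_{0})$. Inverting the Gaussian tail in Eq.~(\ref{tau}) gives
\begin{equation}
\ln\frac{\tau}{\tau_{0}}\simeq\frac{E_{m}}{T_{f}}\exp\Big[2\varsigma\sqrt{\ln(1/\epsilon)}\Big]. \label{logn}
\end{equation}
This divergence is faster than any power law and slower than the Vogel-Fulcher law. The transition at $T_{f}$ is nevertheless sharp.

\section{\label{dis}Discussion}
The replacement of the frequency by a fractional power is familiar from linear transport with broadly distributed waiting times.\cite{ABSO} It is not obvious that such a replacement survives at a SG transition of two-state spins. Equation (\ref{exact}) shows that it does. It also shows that the blocked particles cannot be removed from the data by subtracting their SPM response. At $T_{f}$, a blocked fraction $c$ freezes a much larger fraction, of order $\sqrt{c}$.

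Part of this picture holds for the real 3D dipolar system. Since $\gamma_{i}\le1/\tau_{0}$, Eqs.~(\ref{upper}) and (\ref{max}) give
\begin{equation}
G_{f}^{0}(s\tau_{0})\le\overline{G_{f}(s)}\le G_{f}^{0}(\lambda(s))
\end{equation}
for any number of particles. Because $\lambda\to0$ as $s\to0$, the part of the susceptibility which stays frozen in this limit is the same as for equal rates. Independent barriers can therefore neither create a SSG phase nor shift $T_{f}$.

Suppose further that $\tau$ is defined by the same threshold on $G$ for both dynamics, and that the equal-rate exponent is $z\nu$. If $c\propto s^{\alpha}$ with $0<\alpha<1$, any exponent $x$ then obeys
\begin{equation}
z\nu\le x\le z\nu/\alpha .
\end{equation}
The Bethe lattice attains the upper limit, so this limit cannot be improved in general.

We now turn to the Fe$_{3}$O$_{4}$ data.\cite{Suzuki} In Eq.~(\ref{x}), $x=8.2\pm1.0$ corresponds to $\alpha=0.24\pm0.03$ and $E_{0}\approx125$ K. The reported peak of $\chi''$ moves from 13.5 K at 0.1 Hz to 20 K at 1 kHz. An Arrhenius estimate then gives a typical barrier of about 380 K. The diameter $52\pm5$ \AA\ implies a volume spread of about 30\%, or about 110 K in the barrier. This is comparable with the required $E_{0}$.

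This comparison is an order-of-magnitude estimate and not a fit. The measured $\tau$ was taken from the peak of $\chi'$, and the size distribution was described as close to log-normal. In that case Eq.~(\ref{tau}) gives only an effective exponent, $2/(d\ln c/d\ln s)$. The estimate does suggest that the barriers are wide enough to matter, in which case the agreement with an atomic 3D Ising SG could be accidental.

The theory can be tested without measuring $x$. In Eq.~(\ref{scaling}), the ratio $\chi''/(\chi_{eq}-\chi')$ changes from $\tan(\pi\alpha/4)$ for $\omega\tau\gg1$ to $\tan(\pi\alpha/2)$ for $\omega\tau\ll1$. For $x=8.2$ these values are 0.19 and 0.40. If there were a longest relaxation time, the ratio would instead diverge as $\omega\to0$. In addition, $c(\omega)$ can be obtained from a diluted sample, provided that dilution leaves the barriers unchanged. Equations (\ref{order}) and (\ref{exact}) then relate the two samples directly.

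The limitations are as follows. Equations (\ref{order}) and (\ref{exact}) are proved on the Bethe lattice. We have proved neither these laws nor the existence of the SSG phase in 3D. Correlations between the barrier and the moment of a particle are not included, and aging and the transition in a field are not treated. The heat-bath form of the rates is not essential for Eq.~(\ref{order}). Any reversible single-flip rates within a bounded factor of ours change $G$ by a bounded factor, by Eq.~(\ref{max}).

\section{Conclusion}
The critical dynamics of superspins with distributed barriers has been solved on the Bethe lattice for arbitrary bounded couplings. The frozen fraction of the susceptibility is of order $c/(\epsilon+\sqrt{c})$ for every barrier distribution, and it is given exactly by Eq.~(\ref{exact}) for broad distributions. The relaxation time is fixed by $c(1/\tau)\propto\epsilon^{2}$. The usual power law is recovered with $x=2$ for narrow barriers and with $x=2E_{0}/T_{f}$ for a broad exponential tail, and it fails for log-normal barriers. In any geometry, the freezing temperature is unaffected by independent barriers. These results replace the empirical power law for this SSG model by a derived law, whose exponent is set by the barrier distribution.

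\end{document}
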